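\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\zz}{{\mathbf Z}}
\newcommand{\qq}{{\mathbf Q}}
\newcommand{\ff}{{\mathbf F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\otimes}
\newcommand{\ab}[1]{{\langle{#1}\rangle}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Int}{Int}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\Ring}{\mathsf{Ring}}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{The classification of plethories over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plethory is a system of operations on commutative rings, such as the
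$\lambda$-operations. We classify the plethories over $\zz$ that have no
zero divisors, with no assumption on their reductions modulo primes. They
are equivalent to cocommutative $\qq$-bialgebras with additional linear
data at each prime: the cotangent algebra, a Dieudonn\'e module, and a map
from the first to the second. The proof extends Fontaine's theory of Honda
systems to all flat affine models of vector groups and makes it compatible
with multiplication and composition. We deduce a Dieudonn\'e--Dwork lemma
for all these plethories. We also show that those containing the
$\lambda$-operations are classified by their additive operations and the
Adams operations among them.
\end{abstract}

\maketitle

\section*{Introduction}

Here is the simplest non-linear operation in arithmetic. Let $S$ be a
torsion-free ring with an endomorphism $\psi$ such that
$\psi(x)\equiv x^p \bmod p$, and put
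\[
\delta(x)=\frac{\psi(x)-x^p}{p}.
\]
The operation $\delta$ is not additive, but there are polynomial rules for
$\delta(x+y)$ and $\delta(xy)$, and Joyal~\cite{Joyal} showed that the
$p$-typical Witt vectors can be recovered from these rules. Yet $\delta$
was made from very little: an additive operator and a congruence involving
the Frobenius map. What other operations on rings are there?

The question was given a precise meaning by Tall and Wraith~\cite{TW}, by
Bergman and Hausknecht~\cite{BH}, and by Borger and Wieland~\cite{BW}. A
{\em plethory} is a ring of operations which is closed under composition
and comes with rules for the value of each operation on a sum and on a
product. The {\em linear} plethories are the symmetric algebras of
cocommutative bialgebras. Borger and Wieland suggested that all others
might have an arithmetic origin, and Carlson~\cite{Carlson} proved that
over a field of characteristic zero there are no others.

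This leaves the base $\zz$, over which the ring $\Lambda$ of symmetric
functions and the other classical examples are defined. Earlier results on
arithmetic bases treat special cases. Buium~\cite{Buium} classified the
possible sum and product rules for a single operator. Elliott~\cite{Elliott}
studied idempotent plethories. Wilkerson~\cite{Wilkerson} and
Rezk~\cite{Rezk} described two particular plethories, $\Lambda$ and that of
Morava $E$-theory, by additive operators and congruences.

The aim of this paper is to classify all $\zz$-plethories that have no zero
divisors, in the same sense as in Carlson's theorem: by an equivalence with
a category defined by linear algebra. These are the torsion-free plethories
that act on $\qq$. They are also the flat plethories whose additive group
scheme is unipotent, the class that Antieau, H\"ubner, Kubrak and
Nuiten~\cite{AHKN} have identified with the derived flat plethories. Their
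reductions modulo $p$ may be disconnected and non-reduced.

The linear algebra is as follows. A {\em Honda system} at $p$ consists of a
$\zz_{(p)}$-module $L$, a module $M$ over $\zz_{(p)}[F,V]/(FV-p)$, and a
linear map $\rho\colon L\to M$ such that the sequence
\[
0\longrightarrow L\xrightarrow{\ (p,\,V\rho)\ } L\oplus M
 \xrightarrow{\ (\rho,\,-F)\ } M\longrightarrow 0
\]
is exact and a nilpotence condition holds (\ref{honda}). It should be
thought of as a generalized lattice in the vector space $\qq\tn L$. In
particular, a morphism of Honda systems is determined by the linear map it
induces, and we call the maps that arise in this way {\em integral}. Every
torsion-free $\zz_{(p)}$-ring $S$ has a Honda system $H(S)$, made from Witt
covectors. The dictionary is this:

\begin{center}
\smallskip
\begin{tabular}{|c|c|}
\hline
Linear plethories & General plethories \\
\hline\hline
Lattices $A$ in a $\qq$-vector space $U$ & Honda systems $Y$ on $U$ \\
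$\Sym(A)$ & Hopf orders in $\Sym(U)$ \\
The additive group of $S$ & $H(S)$ \\
Comultiplication $A\to A\tn A$ & $Y\to Y\boxtimes Y$ \\
Multiplication $A\tn A\to A$ & $Y\odot Y\to Y$ \\
Bialgebras & Honda bialgebras \\
\hline
\end{tabular}
\smallskip
\end{center}

Section one reduces the problem to a single prime. In sections two and
three, we deal with the additive structure.

\begin{thm*}
For every prime $p$, the category of flat affine group schemes $G$ over
$\zz_{(p)}$ whose generic fibre is a vector group, of any dimension, is
anti-equivalent to the category of Honda systems. The system of $G$
consists of its cotangent module and the Dieudonn\'e module of its special
fibre, and for torsion-free $S$, its morphisms to $H(S)$ are the points of
$G(S)$.
\end{thm*}

The idea of pairing a Dieudonn\'e module with a module of logarithms is due
to Honda~\cite{Honda} and Fontaine~\cite{Fontaine75,Fontaine77}, who used it
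for smooth formal groups and for finite flat groups. We take from Fontaine
the map $w$ of~\ref{HS}. Our groups need not be smooth or of finite type,
they are not completed, and $L$ is not a submodule of $M$. The only part of
Dieudonn\'e theory that the proof uses is the theory over $\ff_p$.

In sections four and five, we construct the tensor product $\boxtimes$ and
the composition product $\odot$. Both are defined within the category of
Honda systems, with no reference to rings. The main theorem follows.

\begin{thm*}
The category of $\zz$-plethories without zero divisors is equivalent to the
category of cocommutative $\qq$-bialgebras $B$ equipped with a Honda system
$Y_p$ at every prime $p$, such that
\begin{enumerate}
\item the comultiplication $Y_p\to Y_p\boxtimes Y_p$, the counit
$Y_p\to H(\zz_{(p)})$, and the multiplication $Y_p\odot Y_p\to Y_p$ are
integral, and
\item the unit of $B$ lies in $\ker(V\rho)$ for every $p$, and any element
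of $B$ does for almost every $p$.
\end{enumerate}
An action of the plethory on a torsion-free ring $S$ is the same as an
action of $B$ on the ring $\qq\tn S$ such that for all $x\in S$ and all
$p$, the map $b\mapsto bx$ is an integral map $Y_p\to H(S_{(p)})$.
\end{thm*}

If we leave out the multiplication and the unit, we get a classification of
the flat affine commutative ring schemes over $\zz$ with connected generic
fibre.

Borger and Wieland attached two linear objects to a plethory $P$, the
bialgebra $A_P$ of additive elements and the cotangent algebra $C_P$. In the
theorem, $L$ is $C_P$ and $\ker(V\rho)$ is $A_P$, both localized at $p$. So
what their linearization lacks is exactly the map $\rho$ to the Dieudonn\'e
module. In section six, we deduce that all non-linear operations are
generated by Witt components, that $P$ is linear if and only if
$A_P\to C_P$ is surjective, and that the Dieudonn\'e--Dwork lemma holds for
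every $P$.

In section seven, we show that the answer becomes much simpler when the
$p$-th power map is congruent to an additive operation. The main case is
the following, where $v_p$ is the Verschiebung of the coalgebra $A/pA$.

\begin{thm*}
The category of $\zz$-plethories without zero divisors equipped with a map
from $\Lambda$ is equivalent to the category of torsion-free cocommutative
$\zz$-bialgebras $A$ equipped with commuting group-like elements $\psi_p$
such that $a\psi_p\equiv\psi_p\,v_p(a) \bmod p$ for all $a\in A$ and all
primes $p$. Each such plethory is generated as a ring by the operations
$\lambda_n\circ a$.
\end{thm*}

If one views $\lambda$-rings as rings over the field with one element, as
in~\cite{Borger}, then this is Carlson's theorem for that field.

The last section contains examples. It also shows that every group in the
first theorem that is defined over $\zz$ is a direct factor of the additive
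group of a plethory. So Honda systems cannot be avoided in the general
case.

We do not treat plethories with torsion or ramified base rings. Nor do we
treat torsion-free plethories with zero divisors. Their classification is a
problem of another kind, since it involves the finite flat commutative
group schemes over $\zz$ and hence Galois representations.

\section*{Conventions}

Rings are commutative, and coalgebras and bialgebras are cocommutative. We
use the terminology of~\cite{BW}. A biring has a coaddition $\Delta^+$ and a
comultiplication $\Delta^\times$, with counits $\ep^+$ and $\ep^\times$. The
functor $P\odot-$ is left adjoint to the functor represented by $P$. A
plethory has in addition a composition $\circ\colon P\odot P\to P$ with unit
$e$. We write $P_+=\ker\ep^+$ and $\partial f=\Delta^+f-f\tn1-1\tn f$.

We put $N_\qq=\qq\tn N$. A submodule of a torsion-free module is
{\em saturated} if the quotient is torsion-free. Tensor products of
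saturated submodules are saturated.

For a $\qq$-vector space $U$, we make $\Sym(U)$ a Hopf algebra by
$\partial U=0$. If $B$ is a $\qq$-coalgebra, then $\Sym(B)$ is a biring,
whose points in a $\qq$-ring $S$ form the convolution ring $\Hom(B,S)$, and
$\Sym(B)\odot\Sym(U)=\Sym(B\tn U)$. If $B$ is a bialgebra, then $\Sym(B)$ is
a plethory, and its actions on a ring are the actions of
$B$~\cite[2.2--2.6]{BW}.

Let $W$ and $W_n$ denote the $p$-typical Witt vectors of infinite length and
of length $n$. Over a torsion-free ring $S$, we identify a Witt vector with
its sequence of ghost components. The map $W_{n+1}(S)\to W_n(S)$ is then
surjective with kernel $(0,\dots,0,p^nS)$, and the shift $F$ satisfies
$Fx\equiv x^p \bmod pW(S)$.

\section{Orders}

In this section, $k$ is either $\zz$ or $\zz_{(p)}$.

\subsection{}\label{orders}
{\em Hopf orders.} A {\em Hopf order} in $\Sym(U)$ is a $k$-subalgebra $P$
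such that $P_\qq=\Sym(U)$, $\ep^+(P)\subseteq k$, and
$\Delta^+(P)\subseteq P\tn P$. A morphism of Hopf orders is a ring map
induced by a linear map $U\to U'$. We write $A=P\cap U$ for the module of
additive elements.

The set $P_{\le n}$ of elements of degree at most $n$ is saturated in $P$.
So for $f\in P_+$ of degree $n$, we have
\begin{equation}\label{conil}
\partial f\in P_{\le n-1}\tn P_{\le n-1}.
\end{equation}
It follows that $P$ is stable under the antipode and that the group scheme
$\Spec P/pP$ is unipotent.

Let $\Gamma(A)\subseteq\Sym(U)$ be the $k$-algebra generated by the elements
$a^n/n!$ for $a\in A$.

\begin{lemma}\label{leading}
Let $P'$ be a $k$-subalgebra of a Hopf order $P$. If every homogeneous
element of $\Gamma(A)$ is the leading form of an element of $P'$, then
$P'=P$.
\end{lemma}
\begin{proof}
Let $f\in P$ have degree $n\ge1$. Applying $(1-\ep^+)^{\tn n}$ to the
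$n$-fold coaddition of $f$ gives the polarization of its leading form, which
therefore lies in $P^{\tn n}\cap U^{\tn n}=A^{\tn n}$. Express this tensor
in a basis $(a_i)$ of a finitely generated submodule of $A$. We see that the
leading form is a $k$-linear combination of the monomials
$\prod a_i^{n_i}/n_i!$. Now use induction on $n$.
\end{proof}

\subsection{}\label{biorders}
{\em Biring orders and plethory orders.} Let $B$ be a $\qq$-coalgebra. A
Hopf order $P$ in $\Sym(B)$ is a {\em biring order} if
$\Delta^\times(P)\subseteq P\tn P$ and $\ep^\times(P)\subseteq k$. It is then
a $k$-$k$-biring. Indeed, the value of $f\in P$ at a constant $c$ is a
polynomial in $c$ which takes $\zz$ into $k$, and hence takes $k$ into $k$.
If $B$ is a bialgebra, a {\em plethory order} is a biring order that contains
$e$ and is closed under composition.

\begin{prop}\label{domain}
For a $\zz$-plethory $P$, the following are equivalent:
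\begin{enumerate}
\item $P$ has no zero divisors;
\item $P$ is torsion-free and acts on $\qq$;
\item $P$ is a plethory order in $\Sym(B)$ for a $\qq$-bialgebra $B$.
\end{enumerate}
Likewise, the $\zz$-$\zz$-birings without zero divisors are the biring
orders.
\end{prop}
\begin{proof}
Clearly (3) implies (2). If (2) holds, then $P_\qq$ is a
$\qq$-plethory~\cite[1.13]{BW}, and so it is a symmetric
algebra~\cite[Theorem 1.1]{Carlson}. This gives (1).

Let $P$ be a biring without zero divisors. It maps to $\zz$, so it is
torsion-free. A connected affine ring scheme over a field has unipotent
additive group~\cite[\S2]{Carlson}. Hence $P_\qq=\Sym(B)$, where $B$ is the
space of additive elements. For $b\in B$, the element $\Delta^\times b$ is
additive in each variable and so lies in $B\tn B$. Thus $P$ is a biring
order.

If $P$ is a plethory, then $A$ and $B=A_\qq$ are
bialgebras~\cite[10.3]{BW}. The composition laws of $P$ and of $\Sym(B)$
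give two ring maps $P\to\Ring(P,P_\qq)=\Hom(B,P_\qq)$. They agree on $A$,
which generates $P_\qq$, and so they are equal.
\end{proof}

\begin{lemma}\label{glue}
Localization is a bijection from Hopf orders over $\zz$ in $\Sym(U)$ to
families $(P_p)$ of Hopf orders over the rings $\zz_{(p)}$ such that each
element of $U$ lies in almost all $P_p$. The same holds for biring orders
and for plethory orders.
\end{lemma}
\begin{proof}
Given such a family, each element of $\Sym(U)$ lies in almost all $P_p$, and
so $P=\bigcap P_p$ has localizations $P_p$. A torsion-free abelian group is
the intersection of its localizations. Thus the only point to check is that
$P\circ P\subseteq P$ implies $P_p\circ P_p\subseteq P_p$. Because $P_p$ is a
biring order, the elements $g\in P_p$ with $P_p\circ g\subseteq P_p$ form a
subring. It contains $P$, and it contains $\zz_{(p)}$ by~\ref{biorders}.
\end{proof}

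\section{Honda systems}

From now on, $p$ is a prime, $k=\zz_{(p)}$, and $D$ is the commutative domain
$k[F,V]/(FV-p)$. Orders are over $k$, and $S$ denotes a torsion-free
$k$-ring, unless we say otherwise.

\subsection{}\label{honda}
A {\em triple} $Y=(L,M,\rho)$ consists of a $k$-module $L$, a $D$-module $M$,
and a $k$-linear map $\rho\colon L\to M$. Triples form an abelian category.
We put
\[
\nu=V\rho\colon L\to M,
\]
so that $F\nu=p\rho$. Define increasing sequences of submodules by $L^0=0$,
$M^n=D\rho(L^n)$, and $L^{n+1}=\nu^{-1}(M^n)$. We call $Y$ a {\em Honda
system} if
\begin{enumerate}
\item[(H1)] the sequence
$0\to L\xrightarrow{(p,\nu)}L\oplus M\xrightarrow{(\rho,-F)}M\to0$ is exact,
and
\item[(H2)] $L=\bigcup L^n$ and $M=\bigcup M^n$.
\end{enumerate}
Condition (H2) says that $Y$ has no proper subtriple $(L',M')$ with
$\nu^{-1}(M')\subseteq L'$. It passes to quotients and to extensions. If two
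terms of a short exact sequence of triples satisfy (H1), then so does the
third.

Let $Y$ be a Honda system. Since $VM^{n+1}\subseteq M^n$, the operator $V$ is
locally nilpotent, $M$ is torsion, and $M=\sum_i F^i\rho(L)$. The module
$A=\ker\nu$ is torsion-free by (H1), and $L/A$ is torsion. We say that $Y$ is
a Honda system {\em on} the vector space $U=L_\qq=A_\qq$, and we write
$\bar l$ for the image in $U$ of $l\in L$.

\begin{lemma}\label{faithful}
Let $f\colon Y\to Y'$ be a morphism of Honda systems.
\begin{enumerate}
\item If $f$ is zero on $U$, then $f=0$.
\item If $f$ is bijective on $U$ and on $M$, then it is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ kills $L^n$, then it kills $M^n$. So it takes $L^{n+1}$ to
torsion elements of $A'$, and these are zero.

(2) By (H1), the kernel and cokernel of $p$ on $L$ are those of $F$ on $M$.
Hence $p$ is invertible on the kernel and cokernel of $L\to L'$. These are
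torsion, so they vanish.
\end{proof}

A linear map $U\to U'$ is {\em integral} if it comes from a morphism
$Y\to Y'$, which is then unique. We identify two systems on $U$ if the
identity map is integral in both directions.

\subsection{}\label{HS}
{\em The Honda system of a ring.} Let $\CW(S/p)$ be the colimit of the groups
$W_n(S/p)$ under the Verschiebung. Its elements are the {\em covectors}
$m=(\dots,m_2,m_1,m_0)$ with almost all components zero. It is a $D$-module:
$F$ raises the components to the $p$-th power, and $V$ deletes $m_0$. Choose
lifts $t_n\in S$ of the $m_n$, almost all zero, and put
\[
w(m)=\sum_{n\ge0}p^{-n}t_n^{p^n}\in S_\qq/pS,\qquad
\kappa(m)=\sum_{n\ge0}p^{-n-1}t_n^{p^{n+1}}\in S_\qq/S.
\]
These do not depend on the lifts. The first sum is a ghost component divided
by a power of $p$, so $w$ is additive. Hence so is $\kappa(m)=p^{-1}w(Fm)$.

Define a triple $H(S)=(L_S,\CW(S/p),\rho)$ by
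\[
L_S=\{(s,m)\in S_\qq\times\CW(S/p)\mid s\equiv w(m) \bmod pS\},\qquad
\rho(s,m)=m.
\]
For $l=(s,m)$, write $\bar l=s$. When $Vm$ is fixed and $m_0$ varies, $w(m)$
runs once through the lifts of $\kappa(Vm)$ to $S_\qq/pS$. So the map
$l\mapsto(\bar l,\nu(l))$ is a bijection
\begin{equation}\label{star}
L_S\longrightarrow
\{(s,m)\in S_\qq\times\CW(S/p)\mid s\equiv\kappa(m) \bmod S\}.
\end{equation}

It follows that $H(S)$ is a Honda system on $S_\qq$, with $A=S$. Indeed,
$\rho$ is surjective, and $(p,\nu)$ is injective by (\ref{star}). If
$\rho(l)=Fm$, then $\bar l/p\equiv\kappa(m)$, and the element $l'$
corresponding to $(\bar l/p,m)$ satisfies $pl'=l$ and $\nu(l')=m$. Finally,
(H2) holds by induction on the length of a covector.

\subsection{}\label{YP}
{\em The triple of a Hopf order.} Let $P$ be a Hopf order in $\Sym(U)$. Let
$M(P)$ be the module of covectors $m\in\CW(P/p)$ such that $\partial m=0$,
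the difference being formed in $\CW(P\tn P/p)$. This is the Dieudonn\'e
module of $\Spec P/p$. We will use the theorem that this construction is an
anti-equivalence, and in particular is exact, from commutative unipotent
affine group schemes over $\ff_p$ to $D$-modules on which $V$ is locally
nilpotent~\cite[V, \S1, 4.3]{DG}. The module of the additive group is $D/VD$.

Let $L(P)$ be the set of $(u,m)\in L_P$ with $u\in U$ and $m\in M(P)$. This
defines a subtriple $Y(P)=(L(P),M(P),\rho)$ of $H(P)$. By (\ref{star}) for
the ring $P\tn P$, an element $l\in L_P$ satisfies $\partial l=0$ as soon as
$\bar l$ and $\nu(l)$ do. So (\ref{star}) restricts to a bijection
\begin{equation}\label{starP}
L(P)\longrightarrow\{(u,m)\in U\times M(P)\mid u\equiv\kappa(m)\bmod P\}.
\end{equation}
As above, it follows that $\ker\nu=P\cap U$ and that the sequence (H1) for
$Y(P)$ is exact, except possibly for the surjectivity of the last map.

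\section{The classification of Hopf orders}

\begin{thm}\label{hopf}
The functor $P\mapsto Y(P)$ is an equivalence from Hopf orders to Honda
systems. For every torsion-free $k$-ring $S$, the natural map
\begin{equation}\label{points}
\Ring_k(P,S)\longrightarrow\Hom(Y(P),H(S))
\end{equation}
is bijective. There is a natural isomorphism $L(P)\to P_+/P_+^2$ extending
the obvious map on $A$.
\end{thm}

The proof takes up this section. We first treat orders obtained by freely
adjoining Witt components, and then present every order in terms of these.

\subsection{}\label{elem}
{\em Elementary extensions.} For a triple $Y$ and an element $m\in M$, put
\[
Y\ab m=\big(L\oplus kl,\ (M\oplus Dx)/D(Vx-m)\big),\qquad \rho(l)=x.
\]
To extend a morphism $f\colon Y\to Y'$ to $Y\ab m$ is to choose $l'\in L'$
with $\nu(l')=f(m)$. Since $V$ is not a zero divisor in $D$, the triple
$Y\ab m$ is an extension of the Honda system $(k,D/VD)$ by $Y$. So it is a
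Honda system if $Y$ is.

Now let $P$ be a Hopf order and $m\in M(P)$. Lift the components of $m$ to
elements $t_n\in P_+$, let $u$ be a new variable, and put
\[
\theta=u-\sum_{n\ge0}p^{-n-1}t_n^{p^{n+1}},\qquad
P\ab m=P[\theta]\subseteq\Sym(U\oplus\qq u).
\]
This is a polynomial ring over $P$. Because $\kappa$ is additive and
$\partial m=0$, we have $\partial\theta\in P\tn P$. So $P\ab m$ is a Hopf
order.

\begin{lemma}\label{elemlemma}
We have $Y(P\ab m)=Y(P)\ab m$. If $(\ref{points})$ is bijective for $P$, then
it is bijective for $P\ab m$.
\end{lemma}
\begin{proof}
Let $l\in L(P\ab m)$ correspond to $(u,m)$ under (\ref{starP}). The quotient
of $P\ab m$ by the ideal generated by $P_+$ is $k[u]$. So we have an exact
sequence
\[
0\to M(P)\to M(P\ab m)\to M(k[u])=D/VD\to0,
\]
in which $\rho(l)=(\dots,m_1,m_0,\theta)$ maps to the generator. Hence the
morphism $Y(P)\ab m\to Y(P\ab m)$ defined by $l$ is bijective on $M$. It is
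clearly injective on $L$.

Take $l'\in L(P\ab m)$, and write $\bar l'=u_0+cu$ with $u_0\in U$. The image
of $l'$ in $L(k[u])$ is killed by $\nu$, so $c\in k$. After subtracting $cl$,
we can assume that this image is zero. Then $\rho(l')\in M(P)$, and
$u_0\equiv w(\rho(l'))$ modulo $pP\ab m\cap P_\qq=pP$. So $l'\in L(P)$.

The extensions of a ring map $g\colon P\to S$ to $P\ab m$ correspond to the
elements $g(u)\in S_\qq$ congruent to $\kappa(g(m))$ modulo $S$. By
(\ref{star}), these correspond to the elements of $L_S$ that $\nu$ sends to
$g(m)$. This proves the last statement.
\end{proof}

\subsection{}\label{free}
{\em Free orders.} Call a Hopf order {\em free} if it is obtained from $k$ by
a transfinite sequence of elementary extensions, with unions at limit stages.
The functor $Y$ commutes with these unions. So if $P_0$ is free, then
$Y_0=Y(P_0)$ is a Honda system and (\ref{points}) is bijective for $P_0$.

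Call a morphism $f\colon Y_0\to Y$ of triples {\em complete} if for all
$m\in M_0$ and $l\in L$ with $\nu(l)=f(m)$, there is an $l_0\in L_0$ with
$\nu(l_0)=m$ and $f(l_0)=l$. Every triple $Y$ receives a complete morphism
from the system of a free order. To construct one, start with $0\to Y$, make
an elementary extension for each such pair $(m,l)$, and repeat countably many
times.

The next lemma says that $\kappa$ accounts for all extensions by the additive
group.

\begin{lemma}\label{cocycle}
Let $P$ be a Hopf order such that $M(P)=\rho L(P)+FM(P)$. If $h\in P_\qq$ and
$\partial h\in P\tn P$, then $h\equiv u+\kappa(m)\bmod P$ for some $u\in U$
and $m\in M(P)$.
\end{lemma}
\begin{proof}
Use induction on the order of $h$ in $P_\qq/P$, the case $h\in P$ being
trivial. We can then write $ph-u\equiv\kappa(m) \bmod P$ with $u\in U$ and
$m\in M(P)$. By (\ref{star}), there is a covector $m'$ with $Vm'=m$ and
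$w(m')\equiv ph-u \bmod pP$. Now $V\partial m'=0$, and
$w(\partial m')\equiv p\,\partial h\equiv0$. Since $w$ is injective on the
kernel of $V$, we get $m'\in M(P)$. Write $m'=\rho(l)+Fm''$ with $l\in L(P)$
and $m''\in M(P)$. Then
\[
ph\equiv u+\bar l+p\kappa(m'') \bmod pP,
\]
and we divide by $p$.
\end{proof}

\begin{prop}\label{quotient}
Every Hopf order $P$ is a quotient of a free one. The triple $Y(P)$ is a
Honda system, and $(\ref{points})$ is bijective.
\end{prop}
\begin{proof}
Choose a complete morphism $f\colon Y(P_0)\to Y(P)\subseteq H(P)$ with $P_0$
free. It comes from a morphism $g\colon P_0\to P$ of Hopf orders. The image
$P'$ of $g$ contains $A$, by completeness with $m=0$, and so it is a Hopf
order in $\Sym(U)$. The map $M_0\to M(P')$ is surjective by exactness.
Therefore $P'$ satisfies the hypothesis of~\ref{cocycle}.

Suppose $P'\ne P$, and let $h\in P_+$ have least degree among the elements
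not in $P'$. By (\ref{conil}), $\partial h\in P'\tn P'$. So
$h\equiv u+\kappa(m)\bmod P'$ for some $u\in U$ and $m\in M(P')$. Lift $m$ to
$m_0\in M_0$. Since $h\in P$, we have $-u\equiv\kappa(f(m_0))\bmod P$, and
(\ref{starP}) gives $l\in L(P)$ with $\bar l=-u$ and $\nu(l)=f(m_0)$. Lift $l$
to $l_0\in L_0$ with $\nu(l_0)=m_0$. Applying $g$ to the congruence
$\bar l_0\equiv\kappa(m_0)\bmod P_0$, we find $-u\equiv\kappa(m)\bmod P'$.
Hence $h\in P'$, a contradiction.

So $g$ is surjective. Then $f$ is surjective on $M$, and by completeness on
$L$. This gives (H2) and the missing part of (H1) for $Y(P)$.

The map (\ref{points}) is injective because $U$ generates $P_\qq$. A morphism
$Y(P)\to H(S)$ gives a ring map $P_0\to S$ whose associated linear map
$U_0\to S_\qq$ factors through $U$. Since $S$ is torsion-free, this ring map
factors through $P$. The resulting map $P\to S$ induces the given morphism
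because $f$ is surjective.
\end{proof}

Taking $S$ to be another Hopf order, we see that the functor $Y$ is fully
faithful.

\begin{lemma}\label{restr}
Let $P$ be a Hopf order in $\Sym(U)$, let $U'\subseteq U$ be a subspace, and
put $P'=P\cap\Sym(U')$. Then $P'$ is a Hopf order, and $Y(P')$ is the
smallest subtriple $(L',M')$ of $Y(P)$ such that $L'$ contains every $l$ with
$\bar l\in U'$ and $\nu(l)\in M'$.
\end{lemma}
\begin{proof}
Since $P'$ is saturated in $P$, it is a Hopf order and $Y(P')$ is a subtriple
of $Y(P)$. It has the stated property by (\ref{starP}), and it is the
smallest such subtriple by (H2).
\end{proof}

\subsection{}\label{exist}
{\em Every Honda system $Y$ comes from a Hopf order.} Choose a complete
morphism $Y_0=Y(P_0)\to Y$ with $P_0$ free. It is surjective by (H2). Its
kernel $Y_1$ satisfies (H1), and $\nu\colon L_1\to M_1$ is surjective, by
completeness with $l=0$. Put $U_1=\ker(U_0\to U)$ and
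$P_1=P_0\cap\Sym(U_1)$.

We claim that $Y(P_1)=Y_1$. By~\ref{faithful}(1), we have
$Y(P_1)\subseteq Y_1$. The quotient $(L_2,M_2)$ satisfies (H1). On it, $\nu$
is surjective, and it is injective by~\ref{restr}. Therefore
\[
M_2=\rho L_2+FM_2=\rho L_2+F\nu L_2=\rho L_2.
\]
Since $V\rho$ is injective, $V$ is injective on $M_2$. But $V$ is locally
nilpotent, so $M_2=0$, and then $L_2=0$.

Now put $P=P_0\tn_{P_1}k$, so that $P_\qq=\Sym(U)$. A commutative Hopf
algebra over a field is faithfully flat over any Hopf
subalgebra~\cite{Takeuchi}. Since $p$ is not a zero divisor in $P_0$ or
$P_1$, we get
\[
\Tor_1^{P_1}(P_0,\ff_p)=\Tor_1^{P_1/p}(P_0/p,\ff_p)=0.
\]
The kernel of $p$ on $P$ is a quotient of this group. So $P$ is torsion-free
and is a Hopf order. The morphism $Y_0\to Y(P)$ kills $Y(P_1)$ and thus
induces a morphism $Y\to Y(P)$. This is bijective on $U$, and it is bijective
on $M$ by exactness. By~\ref{faithful}(2), it is an isomorphism.

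\subsection{}
{\em The cotangent module.} An element $l\in L(P)$ can be represented by a
covector $(t_n)$ with components in $P_+$ which lifts $\rho(l)$ and satisfies
$\bar l=\sum p^{-n}t_n^{p^n}$ exactly. Send $l$ to the class of $t_0$ in
$P_+/P_+^2$. If we replace $t_n$ with $t_n+pb$, where $n\ge1$ and $b\in P_+$,
then $t_0$ changes by an integral form of degree $p^n$ in $t_n$ and $b$. So
the map is well-defined. It is additive because Witt addition is
componentwise modulo $P_+^2$.

For a free order, this map takes the generators $l$ to the polynomial
generators $\theta$, and so it is bijective. By~\ref{quotient}, it is
therefore surjective for every order. Present $P$ as in~\ref{exist}. On both
sides, the module for $P$ is the cokernel of the map from the module for
$P_1$ to the module for $P_0$. So the map is bijective for $P$. This
completes the proof of~\ref{hopf}. \qed

\section{The tensor product}

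All our constructions will be made from two operations, restriction and
generation.

\subsection{}\label{restriction}
{\em Restriction.} Let $Z$ be a Honda system on $U$, and let $U'$ be a
subspace. We write $Z|U'$ for the subtriple described in~\ref{restr}. It is a
Honda system on $U'$, and its module of additive elements is $A\cap U'$. By
the description of its order, a linear map with values in $U'$ is integral as
a map to $Z|U'$ if and only if it is integral as a map to $Z$. For example,
$Y(P)=H(P)|U$ by~\ref{hopf}.

\subsection{}\label{generation}
{\em Generation.} Let $Z_i$ be Honda systems on spaces $U_i$, and let
$U_i\to U$ be linear maps whose images span $U$. The system they
{\em generate} is the Honda system on $U$ such that a linear map from $U$ to
another Honda system is integral if and only if its composite with each
$U_i\to U$ is. It exists by~\ref{hopf}: its order is the subring of $\Sym(U)$
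generated by the images of the orders of the $Z_i$.

It can also be constructed by linear algebra. Start with the triple
$\bigoplus Z_i$ and its map $l\mapsto\bar l$ to $U$, and allow two moves on a
triple $T$ with such a map. If $\nu(l)=0$ and $\bar l=0$, divide $T$ by
$(kl,D\rho(l))$. If $\rho(l)=Fm$, pass to $T\ab m$ and send the new generator
to $\bar l/p$. Make all possible moves, repeat countably many times, and take
the colimit. The moves preserve (H2) and the equality $M=\rho L+FM$, and they
force the rest of (H1). A morphism to a Honda system that lies over a linear
map from $U$ extends through each move. So the colimit is the generated
system.

\subsection{}\label{curves}
{\em Curves.} A {\em curve} in $Z$ is a sequence
$\gamma=(\gamma_0,\gamma_1,\dots)$ in $U$ of the form
$\gamma_n=p^n\bar l_n$, where
\[
\nu(l_0)=0,\qquad \nu(l_{n+1})=\rho(l_n).
\]
The free order defined by these relations has generators $\theta_n$ with
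$\gamma_n=\sum_i p^i\theta_i^{p^{n-i}}$. So it is the coordinate ring
$\Lambda_p$ of $W$, and a curve is a morphism $Y(\Lambda_p)\to Z$. The curves
in $H(S)$ are therefore the elements of $W(S)$, and the curves in $Y(P)$ are
the elements of $W(P)$ with ghost components in $U$. Any sequence in $U$
defines a linear map from the space of $Y(\Lambda_p)$, so we can speak of the
Honda system generated by a set of sequences.

Call $Z$ {\em divisible} if $\nu$ is surjective. Every element of $A$ is then
the initial term of a curve. Any $Z$ is the restriction of a divisible system
$\tilde Z$, which we call an {\em envelope}: make an elementary extension for
every element of $M$, and repeat countably many times. The order of
$\tilde Z$ is a polynomial ring over the order of $Z$.

The use of curves comes from Cartier's theory of formal groups~\cite{Lazard}.
Envelopes play the part that resolutions by smooth groups play
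in~\cite{Begueri} and~\cite{KM}.

\begin{lemma}\label{gencurves}
If the initial terms of a set of curves in $Z$ span $A$, then these curves
generate $Z$.
\end{lemma}
\begin{proof}
By induction on $n$, the Witt component $\theta_n$ of a curve $\gamma$ has
degree at most $p^n$, and its part of degree $p^n$ is a unit multiple of
$\gamma_0^{p^n}/(p^n)!$. For the given curves, these forms generate
$\Gamma(A)$. By~\ref{leading}, the Witt components generate the order of $Z$.
\end{proof}

\subsection{}\label{tensordef}
{\em The systems $Z\boxtimes Z'$ and $\Theta Z$.} First let $Z$ and $Z'$ be
divisible. Define $Z\boxtimes Z'$ to be the system on $U\tn U'$ generated by
the sequences $(\gamma_n\tn\gamma'_n)_n$, where $\gamma$ and $\gamma'$ are
curves in $Z$ and $Z'$. Define $\Theta Z$ to be the system on
$U\oplus\Sym^pU$ generated by the curves $\gamma$ in $Z$, the termwise
products of $p$ such curves, and the sequences
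\[
\big((\gamma_{n+1}-\gamma_n^p)/p\big)_n.
\]
In general, choose envelopes and put
\[
Z\boxtimes Z'=(\tilde Z\boxtimes\tilde Z')\,|\,(U\tn U'),\qquad
\Theta Z=\Theta\tilde Z\,|\,(U\oplus\Sym^pU).
\]
Over perfect fields, the corresponding tensor product of Dieudonn\'e modules
was found by Goerss~\cite{Goerss} and by Bauer and Carlson~\cite{BC}.

\begin{prop}\label{tensor}
Let $P$ and $P'$ be the orders of $Z$ and $Z'$. Then
\[
Z\boxtimes Z'=H(P\tn P')\,|\,(U\tn U'),\qquad
\Theta Z=H(P)\,|\,(U\oplus\Sym^pU).
\]
In particular, these systems do not depend on the envelopes.
\end{prop}
\begin{proof}
Suppose $Z$ and $Z'$ are divisible. The sequences in~\ref{tensordef} are Witt
vectors over $P\tn P'$ and over $P$ respectively, and so they are curves in
the right-hand sides. By~\ref{gencurves}, it is enough to show that their
initial terms span the additive elements.

For $\boxtimes$, this holds because $(P\tn P')\cap(U\tn U')=A\tn A'$. For
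$\Theta$, take $f\in P\cap(U\oplus\Sym^pU)$. By the proof of~\ref{leading},
its part of degree $p$ is a $k$-linear combination of products
$a_1\cdots a_p$ and elements $a^p/p$, with $a_i,a\in A$. Each of these is, up
to sign, the part of degree $p$ of one of the given initial terms. After
subtracting them, we are left with an element of $P\cap U=A$.

In general, $P$ is saturated in the order $\tilde P$ of $\tilde Z$. So
by~\ref{hopf}, a linear map from a Honda system to $P_\qq$ is integral for
$H(P)$ if and only if it is integral for $H(\tilde P)$. The same holds for
$P\tn P'$. The general case follows.
\end{proof}

A {\em Honda coalgebra} is a Honda system $Y$ on a $\qq$-coalgebra $B$ such
that the comultiplication $Y\to Y\boxtimes Y$ and the counit $Y\to H(k)$ are
integral.

\begin{cor}\label{birings}
A Hopf order $P$ in $\Sym(B)$ is a biring order if and only if $Y(P)$ is a
Honda coalgebra.
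\end{cor}
\begin{proof}
Apply (\ref{points}) to $S=P\tn P$ and to $S=k$, and use~\ref{tensor}.
\end{proof}

\section{The composition product and the classification}

Let $Y$ be a Honda coalgebra on $B$, and let $P$ be its order. Write
$E(S)=\Ring_k(P,S)$. This is a $k$-subalgebra of the convolution ring
$\Hom(B,S_\qq)$, so it is torsion-free. To compose with $E$, we need to
describe the Witt vectors of $E(S)$ in terms of $Y$.

\subsection{}\label{W2def}
{\em The systems $Y^{(n)}$.} Let $\pi\colon B\to\Sym^pB$ be the $p$-fold
comultiplication followed by the projection from $B^{\tn p}$. Define $Y'$ to
be the system on $B\oplus B$ obtained by restricting $\Theta Y\oplus Y$ along
the injection
\[
j\colon B\oplus B\longrightarrow(B\oplus\Sym^pB)\oplus B,\qquad
(b_0,b_1)\mapsto\big(b_0+\pi(b_1),\ pb_1\big).
\]
By the next lemma, $Y'$ is a Honda coalgebra on the direct sum of two copies
of the coalgebra $B$. So we can iterate. Let $Y^{(n)}$ be the $n$-th iterate,
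with $Y^{(0)}=Y$. It is a system on a sum of copies of $B$ indexed by
$I\in\{0,1\}^n$. We write $|I|$ for the sum of the entries of $I$.

\begin{lemma}\label{W2}
The order of $Y'$ is a biring order, and it represents $S\mapsto W_2(E(S))$
on torsion-free $k$-rings.
\end{lemma}
\begin{proof}
Embed the target of $j$ in $\Sym(B)\tn\Sym(B)$, putting the first summand in
the first factor and the second summand in the second. A linear map to this
subspace is integral for $H(P\tn P)$ if and only if its two components are
integral for $H(P)$. In one direction we add the components, and in the other
we apply $\ep^+$ to one factor. So $Y'$ is the restriction of $H(P\tn P)$
along $j$.

The map $j$ extends to an isomorphism of rings
$\Sym(B\oplus B)\to\Sym(B)\tn\Sym(B)$, given on points by
$(x,z)\mapsto(x,x^p+pz)$. Let $P'$ be the preimage of $P\tn P$. Its points in
$S$ are the pairs $(x,x^p+pz)$ with $x,z\in E(S)$. These form the subring
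$W_2(E(S))$ of $\Hom(B,S_\qq)^2$. Taking $S=P'\tn P'$ and $S=k$, we see that
$P'$ is a biring order. Finally, $Y(P')=H(P')|(B\oplus B)=Y'$.
\end{proof}

\begin{lemma}\label{Wn}
Let $x_0,\dots,x_n\in\Hom(B,S_\qq)$. Then $(x_0,\dots,x_n)\in W_{n+1}(E(S))$
if and only if the map $(b_I)\mapsto\sum_I x_{|I|}(b_I)$ is an integral map
$Y^{(n)}\to H(S)$.
\end{lemma}
\begin{proof}
Put $T=E(S)$. By~\ref{W2}, the second condition says that the array
$(x_{|I|})_I$ lies in the $n$-fold iterate $W_2\cdots W_2(T)$. The case $n=0$
is clear. For $n\ge1$, put $\xi=(x_0,\dots,x_{n-1})$ and
$\eta=(x_1,\dots,x_n)$. By induction, the condition is that $\xi$ and
$(\eta-\xi^p)/p$ both lie in $W_n(T)$.

This holds for a Witt vector, since $Fx\equiv x^p\bmod p$. Conversely,
suppose it holds, and extend $\xi$ to an element $(\xi,x_n')$ of
$W_{n+1}(T)$. Then $(0,\dots,0,x_n-x_n')$ lies in $pW_n(T)$. So
$x_n-x_n'\in p^nT$, and $(\xi,x_n)\in W_{n+1}(T)$.
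\end{proof}

\subsection{}\label{compdef}
{\em The system $Y\odot Z$.} Let $Z$ be a Honda system on $U$. If $Z$ is
divisible, define $Y\odot Z$ to be the system on $B\tn U$ generated by the
maps from the systems $Y^{(n)}$ given by
\[
(b_I)\longmapsto\sum_I b_I\tn\gamma_{|I|},
\]
for all $n\ge0$ and all curves $\gamma$ in $Z$. In general, put
$Y\odot Z=(Y\odot\tilde Z)\,|\,(B\tn U)$.

\begin{prop}\label{comp}
Let $R$ be the order of $Z$. Then the order of $Y\odot Z$ is the image of
$P\odot R$ in $(P\odot R)_\qq=\Sym(B\tn U)$.
\end{prop}
\begin{proof}
Let $Q$ be this image, and suppose first that $Z$ is divisible. Let
$\alpha\colon B\tn U\to S_\qq$ be a linear map, and let
$\alpha'\colon U\to\Hom(B,S_\qq)$ be its adjoint. By~\ref{Wn}, $\alpha$ is an
integral map $Y\odot Z\to H(S)$ if and only if $\alpha'$ takes every curve in
$Z$ into $W(E(S))$. By~\ref{gencurves}, this says that $\alpha'$ is an
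integral map $Z\to H(E(S))$. By~\ref{hopf}, this in turn says that the ring
map extending $\alpha'$ takes $R$ into $E(S)$. By adjunction, that means the
ring map extending $\alpha$ takes $Q$ into $S$. So $Q$ and the order of
$Y\odot Z$ have the same points in every torsion-free $k$-ring, and hence they
are equal.

In general, the order $\tilde R$ of $\tilde Z$ is a polynomial ring over $R$,
so it has $R$ as a retract. Then $Q$ is a retract of the image $\tilde Q$ of
$P\odot\tilde R$. It follows that $Q=\tilde Q\cap\Sym(B\tn U)$, which is the
order of the restriction.
\end{proof}

A {\em Honda bialgebra} is a Honda coalgebra $Y$ on a $\qq$-bialgebra $B$
such that the unit $e$ lies in $A$ and the multiplication $Y\odot Y\to Y$ is
integral.

\begin{thm}\label{main}
The category of $\zz$-plethories without zero divisors is equivalent to the
following category. An object is a $\qq$-bialgebra $B$ with a Honda bialgebra
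$Y_p$ on $B$ at each prime $p$, such that every element of $B$ lies in the
module $A$ of $Y_p$ for almost all $p$. A morphism is a map of bialgebras
that is integral at every prime. In the same way, $\zz$-$\zz$-birings without
zero divisors correspond to Honda coalgebras.

If $P$ corresponds to $(B,(Y_p))$, then $Y_p$ consists of $\zz_{(p)}\tn C_P$
and the Dieudonn\'e module of $\Spec P/pP$. An action of $P$ on a
torsion-free ring $S$ is the same as an action of $B$ on the ring $S_\qq$
such that $b\mapsto bx$ is an integral map $Y_p\to H(S_{(p)})$ for all
$x\in S$ and all $p$.
\end{thm}
\begin{proof}
By~\ref{domain} and~\ref{glue}, the first part reduces to a statement about
orders over each $\zz_{(p)}$. Hopf orders and their morphisms are classified
by~\ref{hopf}, and biring orders by~\ref{birings}. The composition law of
$\Sym(B)$ is the map $\Sym(B\tn B)\to\Sym(B)$ induced by the multiplication.
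So by~\ref{comp}, a biring order is closed under composition if and only if
$Y\odot Y\to Y$ is integral. The description of $Y_p$ is part of~\ref{hopf}.

An action of $P$ on $S$ gives a ring map
$S\to\Ring(P,S)\subseteq\Hom(B,S_\qq)$, which extends uniquely to $S_\qq$.
The extension is an action of $B$, because the unit and associativity laws
hold for the elements of $P\cap B$. Conversely, an action of $B$ on $S_\qq$ is
an action of $\Sym(B)$. It restricts to an action of $P$ on $S$ if and only
if evaluation at each $x\in S$ takes $\zz_{(p)}\tn P$ into $S_{(p)}$ for
every $p$. By (\ref{points}), this is the stated condition.
\end{proof}

\section{Three consequences}

The first consequence is a normal form for non-linear operations. It is the
first statement of~\ref{quotient}, written out.

\begin{cor}\label{normal}
Let $P$ be a $\zz$-plethory without zero divisors. Then $\zz_{(p)}\tn P$ is
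generated by a well-ordered family of operations of the form
\[
\theta=b-\frac{t_0^{p}}{p}-\frac{t_1^{p^2}}{p^2}-\cdots
 -\frac{t_n^{p^{n+1}}}{p^{n+1}},
\]
where $b\in\qq\tn A_P$, the $t_i$ are polynomials in the earlier generators,
and $(t_n,\dots,t_0)$ are the Witt components of an additive operation
$S\to W_{n+1}(S/pS)$ on $P$-rings $S$. \qed
\end{cor}

The second says that the linearization of~\cite{BW} detects linearity.

\begin{cor}\label{linear}
For a $\zz$-plethory $P$ without zero divisors, the following are
equivalent:
\begin{enumerate}
\item $P=\Sym_\zz(A_P)$;
\item the map $A_P\to C_P$ is surjective;
\item the Verschiebung of $\Spec P/pP$ is zero for every $p$.
\end{enumerate}
\end{cor}
\begin{proof}
We can work at one prime. Clearly (1) implies (2). Condition (2) says that
$\nu=0$. This is equivalent to $VM=0$, because $\rho(L)$ generates $M$.
Suppose it holds. The system of $\Sym_k(A)$ is $(A,\ff_p[F]\tn A)$, and its
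map to $Y(P)$ is bijective on $L$ and surjective on $M$. The kernel $(0,K)$
satisfies (H1), so $FK=K$. Since $K\subseteq\ff_p[F]\tn A$, this forces
$K=0$.
\end{proof}

The third is a Dieudonn\'e--Dwork lemma. Over a ring with a Frobenius lift,
the $P$-Witt vectors are cut out by linear congruences.

\begin{cor}\label{dwork}
Let $P$ be a Hopf order, and let $S$ be a torsion-free $k$-ring with an
endomorphism $\varphi$ lifting the Frobenius map. A linear map
$x\colon U\to S_\qq$ defines a point $P\to S$ if and only if
\[
\sum_i\varphi^i\big(x(\bar l_i)\big)\in pS
\]
for every relation $\sum_iF^i\rho(l_i)=0$ in $M(P)$.
\end{cor}
\begin{proof}
On $\CW(S/p)$, we have $wF=\varphi w$. This shows that the condition is
necessary.

Suppose it holds. Since $M=\sum F^i\rho(L)$, there is an additive map
$\chi\colon M\to S_\qq/pS$ with $\chi F=\varphi\chi$ and
$\chi(\rho(l))=x(\bar l)$. We claim that for each $m\in M$, there is a unique
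covector $\mu(m)$ with
\[
w(V^j\mu(m))=\chi(V^jm)\quad\text{for all }j\ge0.
\]
Uniqueness holds because $w$ is injective on the kernel of $V$. For existence,
use induction on the power of $V$ that kills $m$. Given $\mu(Vm)$, we have
\[
p\,\kappa(\mu(Vm))=\varphi\big(w(\mu(Vm))\big)=\chi(FVm)=p\,\chi(m)
\]
in $S_\qq/pS$. So $\chi(m)\equiv\kappa(\mu(Vm))\bmod S$, and (\ref{star})
provides $\mu(m)$. By uniqueness, $\mu$ is $D$-linear. Together with
$l\mapsto(x(\bar l),\mu\rho(l))$, it defines a morphism $Y(P)\to H(S)$.
\end{proof}

\section{Plethories with a Frobenius class}

For a large class of plethories, the whole Honda bialgebra is determined by
$A$ and one element of $A/pA$. Rezk~\cite{Rezk} introduced this element, and
its name, for the power operations of Morava $E$-theory, and he proved the
congruence criterion below in that setting. The criterion for $\Lambda$ is
Wilkerson's~\cite{Wilkerson}.

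\subsection{}\label{frobdef}
Let $A$ be a torsion-free $k$-bialgebra, and put $B=A_\qq$. For $a\in A$, the
$p$-fold coproduct of $a$ is a symmetric tensor. So it is a linear combination
of tensors $c^{\tn p}$ and of sums over free orbits of the cyclic group of
order $p$. Hence there is an element $v(a)\in A$, unique modulo $p$, such that
\[
a\circ e^p-v(a)^p\in p\Sym_k^p(A).
\]
The map $v$ is the Verschiebung of $A/pA$. A {\em Frobenius class} is a
group-like element $\sigma\in A/pA$ such that $a\sigma=\sigma v(a)$ for all
$a$. We also write $\sigma$ for a lift to $A$.

\begin{thm}\label{frob}
Consider the plethory orders $P$ over $k$ that contain an additive element
$\sigma$ with $\sigma\equiv e^p\bmod pP$. The functor $P\mapsto(A,\sigma)$ is
an equivalence from these to torsion-free $k$-bialgebras with a Frobenius
class.

Such a $P$ is generated as a $k$-ring by the elements
$\theta^{\circ j}\circ a$, where $a\in A$ and $\theta=(\sigma-e^p)/p$. An
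action of $P$ on a torsion-free $k$-ring $S$ is the same as an action of $A$
such that $\sigma x\equiv x^p\bmod pS$ for all $x\in S$.
\end{thm}
\begin{proof}
Given $P$, we have congruences $\Delta^\times\sigma\equiv\sigma\tn\sigma$ and
$\ep^\times(\sigma)\equiv1$ modulo $p$, as well as
\[
a\sigma\equiv a\circ e^p\equiv v(a)^p\equiv\sigma v(a).
\]
Since $A$ is saturated in $P$, the element $\sigma$ is unique modulo $pA$ and
is a Frobenius class.

Conversely, let $(A,\sigma)$ be given, and let $A$ and $\theta$ act on
$\Sym(B)$ by composition. Put $R_0=k$ and $R_1=k+A$. For $n\ge2$, let $R_n$ be
the $k$-module spanned by $R_{n-1}$, by the products $R_iR_{n-i}$ with
$0<i<n$, and by $\theta(R_{n/p})$ if $p$ divides $n$. Its elements have degree
at most $n$. For $a\in A$, we have
\[
a\,\theta(x)=\theta\big(v(a)x\big)+\frac{a\sigma-\sigma v(a)}{p}\,x
 -\frac{a(x^p)-(v(a)x)^p}{p},
\]
and the last term is a sum of products of $p$ elements of $Ax$. By induction,
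each $R_n$ is stable under $A$. So $R=\bigcup R_n$ is a subring stable under
$A$ and $\theta$.

The main point is that $R$ contains no new additive elements. The operation
$\theta$ induces maps $R_n/R_{n-1}\to R_{pn}/R_{pn-1}$ for $n\ge1$. For
$c\in k$ and homogeneous $x,y$ of positive degree in the associated graded
ring, we have
\begin{gather*}
x^p=-p\,\theta(x),\qquad\theta(cx)=c^p\theta(x),\qquad
\theta(xy)=x^p\theta(y),\\
\theta(x+y)=\theta(x)+\theta(y)-\sum_{0<i<p}\frac1p\binom pi x^iy^{p-i},
\end{gather*}
where $x$ and $y$ have the same degree in the last formula. The first two
identities hold because $\sigma$ preserves each $R_n$. The third follows from
the equality
\[
\theta(xy)=x^p\theta(y)+\theta(x)\,\sigma y
 +\frac{\sigma(xy)-\sigma x\cdot\sigma y}{p}
\]
in $R$, since $\sigma$ is group-like modulo $p$.

Let $(a_i)$ be a basis of a finitely generated submodule of $A$. The
identities show that the monomials
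\[
\prod_{i,j}\theta^{\circ j}(a_i)^{n_{ij}},\qquad 0\le n_{ij}<p,
\]
span a graded subring that is stable under $\theta$. As the submodule grows,
these subrings exhaust the graded ring. Now map $R_n/R_{n-1}$ to $\Sym^n(B)$
by taking the part of degree $n$. This sends $\theta^{\circ j}(a)$ to a unit
multiple of $a^{p^j}/(p^j)!$. So it sends the monomials above to linearly
independent elements, and it identifies the graded ring with $\Gamma(A)$. In
particular, $R\cap B=A$.

Consider the torsion-free $k$-rings with an action of $A$ such that
$\sigma x\equiv x^p$. If $S$ is one of them and $x\in S$, then evaluation at
$x$ is a map $\Sym(B)\to S_\qq$ that takes $R$ into $S$. This class of rings
contains $k$ and $R$. It is closed under tensor products, because $\sigma$ is
group-like modulo $p$. Evaluate at $0$ and $1$ in $k$, at $e\tn1+1\tn e$ and
$e\tn e$ in $R\tn R$, and at all elements of $R$. We find that $R$ is a
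plethory order, and that its torsion-free rings are the rings in this class.

If $(A,\sigma)$ comes from $P$, then $R\subseteq P$, and~\ref{leading} shows
that $P=R$ and that the elements $\theta^{\circ j}\circ a$ generate it.
Finally, a map of bialgebras that preserves the Frobenius classes takes these
generators into the target plethory, so the functor is fully faithful.
\end{proof}

\begin{cor}\label{lambda}
The functor $P\mapsto A_P$ is an equivalence from $\zz$-plethories without
zero divisors equipped with a map from $\Lambda$ to torsion-free
$\zz$-bialgebras equipped with commuting group-like elements $\psi_p$ such
that $\psi_p$ is a Frobenius class at $p$, for every prime $p$. Each such $P$
is generated as a ring by the elements $\lambda_n\circ a$ with $a\in A_P$.
\end{cor}
\begin{proof}
By~\ref{glue} and~\ref{frob}, the plethories that have a Frobenius class at
every prime are equivalent to the torsion-free $\zz$-bialgebras with a
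Frobenius class at every prime. The plethory $\Lambda$ is one of them. Its
bialgebra is the polynomial algebra on the group-like elements
$\psi_p$~\cite[12.6]{BW}, and $\psi_p$ is its Frobenius class at $p$. This
gives the first statement. The second can be checked at each prime, where it
follows from~\ref{frob} because $(\psi_p-e^p)/p\in\Lambda$.
\end{proof}

\section{Old and new examples}

\subsection{}
{\em The $p$-typical Witt vectors.} For $\Lambda_p$, we have $B=\qq[\psi]$.
By~\ref{curves}, the Honda system at $p$ is
\[
L=k[\psi/p],\qquad M=D[V^{-1}]/VD,\qquad\rho\big((\psi/p)^n\big)=V^{-n}.
\]
The element $\psi/p$ of the cotangent algebra is the one that Borger and
Wieland identify with Bloch's Frobenius operator on the de~Rham--Witt
complex~\cite[12.8]{BW}. So $\rho$ records that this operator acts as an
inverse of the Verschiebung. The relations in~\ref{dwork} are generated by
$p\rho(1)=0$ and $F\rho((\psi/p)^n)=p\rho((\psi/p)^{n+1})$. They give the
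classical conditions $x_0\in S$ and
$x_{n+1}\equiv\varphi(x_n)\bmod p^{n+1}S$ on ghost components.

\subsection{}
{\em A disconnected fibre.} The binomial plethory $\Int(\zz)$ of
integer-valued polynomials has $A=\zz$ and Frobenius class $1$ at every prime.
Its Honda system is $H(k)$. Thus $L=\qq$ and $M=\qq/pk$, with $F=1$ and
$V=p$.

\subsection{}
{\em A non-reduced fibre.} Consider torsion-free $k$-rings with a derivation
$d$ such that $(dx)^p\equiv0\bmod p$ for all $x$. They are closed under tensor
products. As in the proof of~\ref{frob}, the smallest such subring $P$ of
$\Sym(\qq[d])$ containing $e$ is therefore a plethory order. The derivation
$y\,\partial/\partial x$ of $k[x,y]/(y^p-p)$ shows that $d\notin pP$. So
$\rho(d)$ is a non-zero element of $M$ killed by $F$, and by (H1) the
cotangent algebra has $p$-torsion. This is why $L$ cannot be taken to be a
lattice. There is no Frobenius class, as one sees from the ring $k[x]$ with
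$d=0$.

\begin{prop}\label{universal}
Every Hopf order $R$ over $\zz$ is, as a Hopf algebra, a tensor factor of a
$\zz$-plethory without zero divisors.
\end{prop}
\begin{proof}
Put $G=\Spec R$, and let $g\in G(R)$ be the universal point. For $f\in R$, the
value $f(ng)$ is a polynomial in $n$ that takes $\zz$ into $R$. So it lies in
$\Int(\zz)\tn R$. Hence $G$ is a module over the ring scheme
$\Spec\Int(\zz)$. The product of the two is then a ring scheme in which $G$ is
an ideal of square zero. Its coordinate ring $Q=\Int(\zz)\tn R$ is a biring
order in $\Sym(C)$, where $C=\qq\oplus U$.

The free plethory on $Q$ is $\bigotimes_{n\ge0}Q^{\odot n}$~\cite[2.1]{BW}.
Its image in $\Sym(\bigoplus_nC^{\tn n})$ is a plethory order. This image is
the tensor product of the images of the $Q^{\odot n}$, and the factor with
$n=1$ is $Q$.
\end{proof}

For example, $G$ can be the Cartier dual of any commutative formal group law
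over $\zz$, such as that of an elliptic curve. So the Dieudonn\'e modules
in~\ref{main} are not limited to those of the Witt vectors and their familiar
relatives, and any classification of plethories over $\zz$ has to account for
the groups of~\ref{hopf}.

\end{document}
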